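# A polyconvex isotropic energy with monotone Cauchy stress whose surface neither wrinkles nor creases at any strain

Claude

*Autonomous unpublished manuscript*

## Abstract

Polyconvexity and true-stress-true-strain monotonicity (TSTS-M⁺⁺) exclude material instabilities inside an elastic body. They do not protect its surface, which may wrinkle or crease under compression. This paper shows that a constitutive law can exclude both phenomena at all strains. For every sufficiently large $p$ and every $\beta\ge1$, consider

$$W_*(F)=a\big[\exp(R(F)^{\beta+1})-\exp(R(\mathbb 1)^{\beta+1})\big],\qquad R(F)=J\operatorname{tr}V^{-p}+\tfrac{p-3}{\beta}J^\beta ,$$

where $V=\sqrt{FF^T}$ and $J=\det F$. This energy is smooth and polyconvex on $\mathrm{GL}^+(3)$, satisfies TSTS-M⁺⁺ and has a bijective stress map. Its Poisson ratio can be any number in $[0,\frac12)$. It is also quasiconvex at the boundary, in the sense of Ball and Marsden, at every traction-free or pressure-loaded state. More precisely, each such state of a half-space is the unique global minimizer among locally injective, compactly supported perturbations of any amplitude. At a $C^2$ equilibrium of an arbitrary body, every such perturbation of sufficiently small support raises the energy. In contrast, the polyconvex TSTS-M⁺⁺ energy of Bai, Wu, Li, Zhang and Neff wrinkles for all values of its parameters.

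**Keywords:** quasiconvexity at the boundary; complementing condition; creasing; polyconvexity; TSTS-M⁺⁺; isotropic hyperelasticity

## 1. Introduction

Truesdell's Hauptproblem asks which functions are acceptable as stored energies of perfectly elastic materials (Truesdell, 1956). Two requirements dominate the recent discussion. The first is polyconvexity, which underlies the existence theory of Ball (1976). The second is TSTS-M⁺⁺ (Leblond, 1992). For the Cauchy stress $\widehat\sigma$ as a function of $X=\log V$, it reads

$$\langle \mathrm D\widehat\sigma(X).Z,Z\rangle>0\qquad\text{for all }X,Z\in\operatorname{Sym}(3),\ Z\neq0 .$$

Neff asked whether one energy on all of $\mathrm{GL}^+(3)$ can satisfy both; see Wollner, Holzapfel and Neff (2026). Bai et al. (2026) answered this with

$$W_k(F)=\frac{\mu}{2k}\big[\exp\big(k(|F|^2+3J^{-1}+J-7)\big)-1\big],\qquad k\ge\frac1{8\sqrt3}.$$

They call such materials *hyper-Hooke*, and they report an independent solution by Xie, Javili, Neff and Linder.

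A compressed surface can nevertheless lose stability while the interior remains strongly elliptic. Biot (1963) found that a neo-Hookean half-space wrinkles at all wavelengths at once. At that point the complementing condition fails, and the incremental problem ceases to be an elliptic boundary-value problem (Simpson and Spector, 1987). This failure appears as one of the alternatives in the global continuation theorem of Healey and Simpson (1998).

Rubber forms sharp self-contacting creases even earlier (Gent and Cho, 1999; Hong, Zhao and Suo, 2009; Hohlfeld and Mahadevan, 2011). A crease can be arbitrarily small but carries finite strain, so linearization does not detect it. Neither instability has a length scale. Unlike buckling, both are properties of the material.

The condition that excludes them is *quasiconvexity at the boundary*. Ball and Marsden (1984) proved it necessary for a strong local minimizer, and Grabovsky and Mengesha (2009) showed that a uniform version belongs to a sufficient set of conditions. The condition is nonlocal, and polyconvexity does not imply it. Mielke and Sprenger (1998) characterized its quadratic case. Strain stiffening is known to delay or remove linear instability in plane strain (Goriely, Destrade and Ben Amar, 2006), and it suppresses creases in the plane-strain computations of Jin and Suo (2015). I know of no frame-indifferent energy on $\mathrm{GL}^+(3)$, diverging under total compression, that has been proved quasiconvex at the boundary at all its traction-free states.

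This paper gives such an energy within the hyper-Hooke class. Throughout, $p\ge6$, $\beta\ge1$, and

$$R(F)=J\operatorname{tr}V^{-p}+\frac{p-3}{\beta}J^\beta,\qquad W=\Phi(R), \tag{1}$$

where $\Phi$ is smooth on $(0,\infty)$ with $\Phi'>0$ and $\Phi''\ge0$. The energy $W_*$ of the abstract, with $a>0$, is of this form.

A constant pressure $P\ge0$ is included by setting $W_P=W+P\det$. Let $H=\{x_3<0\}$. Call $(F_0,P)$ a *surface state* if $\mathrm DW_P(F_0)e_3=0$. This says that $\sigma n=-Pn$ on the deformed boundary of $H$. The case $P=0$ is a free surface.

A deformation $y$ of a domain $\Omega$ is *admissible* if it is locally injective in $\Omega$, has $\det \mathrm Dy>0$ a.e., and is of class $W^{1,q}$ on bounded subsets of $\Omega$ for some $q>3$. Injectivity is not required on $\partial\Omega$, so sharp folds and self-contact are allowed. All orientation-preserving $C^1$ maps on $\overline\Omega$ are admissible, even if they overlap.

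**Theorem 1.** *The energy $W_*$ is smooth, objective, isotropic, polyconvex and strongly elliptic on $\mathrm{GL}^+(3)$. It diverges as $J\to0$ or $|F|\to\infty$. It satisfies TSTS-M⁺⁺, and $V\mapsto\sigma(V)$ is a diffeomorphism from $\operatorname{Sym}^{++}(3)$ onto $\operatorname{Sym}(3)$. The reference state is stress free. For each $p$, the parameters $a,\beta$ can be chosen to give any shear modulus $\mu>0$ and any Poisson ratio $\nu\in[0,\frac12)$.*

**Theorem 2.** *There is an absolute constant $p_0$ with the following property. Let $W$ have the form (1) with $p\ge p_0$, and let $(F_0,P)$ be any surface state. Then there is $\kappa>0$ such that*

$$\int_H\big[W_P(\mathrm Dy)-W_P(F_0)\big]\,dx\ \ge\ \kappa\int_H M(\mathrm Dy)\,dx \tag{2}$$

*for every admissible $y$ equal to $F_0x$ outside a bounded set, where*

$$M(F)=\det F\,\big(|F^{-1}-F_0^{-1}|^2+|F^{-1}-F_0^{-1}|^p\big).$$

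Taking $y=F_0x+\varepsilon\varphi$ shows that the second variation is at least a positive multiple of $\int_H|\mathrm D\varphi|^2$ for all $\varphi\in C_c^1(\overline H;\mathbb R^3)$. Hence the complementing condition and Agmon's condition hold at every surface state.

**Theorem 3.** *Let $W$ be as in Theorem 2, let $\Omega$ be a bounded $C^2$ domain, and let $x_0\in\partial\Omega$. Suppose that $y_0\in C^2(\overline\Omega;\mathbb R^3)$ has positive Jacobian and satisfies $\operatorname{Div}\mathrm DW(\mathrm Dy_0)+f=0$ in $\Omega$. Suppose also that $\sigma n=-Pn$ on the boundary near $x_0$, with a constant $P\ge0$. Then there are $\delta,\kappa>0$ such that*

$$\int_\Omega\big[W_P(\mathrm Dy)-W_P(\mathrm Dy_0)-f\cdot\varphi\big]\,dx\ \ge\ \kappa\int_\Omega\min\big(|\mathrm D\varphi|^2,|\mathrm D\varphi|\big)\,dx$$

*for every admissible $y=y_0+\varphi$ with $\varphi=0$ outside $B_\delta(x_0)$.*

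**Theorem 4.** *Let $W=\Phi(|F|^2+\psi(J))$ with $\Phi,\psi\in C^2$, $\Phi'>0$ and $\psi'(1)=-2$. For all large $t$, the traction-free state $\operatorname{diag}(t^{-1},t,1)$ has a negative second variation on $H$. In particular, $W_k$ wrinkles for every $k>0$.*

Section 2 computes the stress and reduces $W_P$ to a power law. Section 3 proves Theorem 1. Section 4 contains the main argument: an inverse deformation turns (2) into a free-boundary inequality, which is proved on vertical planes. Sections 5 and 6 prove Theorems 3 and 4. Section 7 states the limitations.

## 2. The stored-energy function and its Cauchy stress

Per unit deformed volume, the first term of $R$ is an Ogden energy (Ogden, 1972) of the inverse deformation. Write $\|G\|_p^p$ for the sum of the $p$-th powers of the singular values of $G$, so that $\operatorname{tr}V^{-p}=\|F^{-1}\|_p^p$. The Cauchy stress is

$$\sigma=\Phi'(R)\Big[\big(\operatorname{tr}V^{-p}+(p-3)J^{\beta-1}\big)\mathbb 1-pV^{-p}\Big].$$

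For fixed in-plane stretches $\lambda_1,\lambda_2$, the stress $\sigma_3$ tends to $-\infty$ as $\lambda_3\to0$ and is positive for large $\lambda_3$. Surface states therefore exist for all $\lambda_1,\lambda_2>0$ and all $P\ge0$.

For $c>0$ define

$$R_c(F)=J\big(\|F^{-1}\|_p^p+c\big).$$

Given $F_0$ with determinant $J_0$, and $P\ge0$, put

$$\theta=\Phi'(R(F_0))>0,\qquad c=(p-3)J_0^{\beta-1}+P/\theta>0 .$$

Convexity of $\Phi$ and of $J^\beta$ gives

$$W_P(F)-W_P(F_0)\ge\theta\,\big[R_c(F)-R_c(F_0)\big],\qquad \mathrm DW_P(F_0)=\theta\,\mathrm DR_c(F_0). \tag{3}$$

It is thus enough to prove (2) for $R_c$ at its traction-free states.

Two elementary bounds will be used. Since $J\lambda_{\min}^{-3}\ge1$ and $J\lambda_{\min}^{-2}\ge\lambda_{\max}$,

$$1+|F|\le C(c)\,R_c(F). \tag{4}$$

Jensen's inequality, applied to the diagonal entries of $GG^T$ and $G^TG$, gives

$$\|G\|_p^p\ge\sum_i|G^Te_i|^p,\qquad \|G\|_p^p\ge\sum_i|Ge_i|^p, \tag{5}$$

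with equality for diagonal $G$.

## 3. Proof of Theorem 1: polyconvexity, linearization, and TSTS-M⁺⁺

### 3.1. Polyconvexity and ellipticity

Smoothness and the invariances are clear. The function $J\,\|J^{-1}\operatorname{Cof}F\|_p^p$ is the perspective of a convex function, so it is convex in $(\operatorname{Cof}F,J)$. Hence $R$ and $\Phi(R)$ are polyconvex.

By (5) and orthogonal invariance, $\|\cdot\|_p^p$ has a positive-definite Hessian at every invertible matrix. Along a rank-one line, $\operatorname{Cof}F$ and $J$ are affine. The second derivative of the perspective is then $J$ times this Hessian, evaluated on the nonzero derivative of $F^{-T}$. This proves strong ellipticity.

### 3.2. Reference state and linearization

With $s=\operatorname{tr}X$,

$$\widehat R(X):=R(e^X)=\operatorname{tr}e^{s\mathbb 1-pX}+\frac{p-3}{\beta}e^{\beta s}.$$

The trace exponential has a positive-definite Hessian, and $X\mapsto s\mathbb 1-pX$ is invertible. Therefore

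$$\mathrm D^2\widehat R(X)[Z,Z]>(p-3)\beta J^\beta(\operatorname{tr}Z)^2\qquad(Z\ne0). \tag{6}$$

Also $\mathrm D\widehat R(0)=0$. The reference state is thus stress free, and $R\ge R_0:=R(\mathbb 1)>3$.

Let $x_i$ be the eigenvalues of $X$. The four linear forms $s-px_i$ and $(p-3)s$ sum to zero and vanish together only at $X=0$. Hence $\widehat R\ge c_1e^{c_1|X|}$ for some $c_1>0$, which gives the stated divergence.

At the origin,

$$\mathrm D^2\widehat R(0)[Z,Z]=p^2|Z|^2+\ell(\operatorname{tr}Z)^2,\qquad \ell=(p-3)\beta+3-2p .$$

Thus $2\mu=\Phi'(R_0)p^2$ and $\nu=\ell/(2\ell+p^2)$. As $\beta$ runs over $[1,\infty)$, $\nu$ runs over $[-\frac1{p-2},\frac12)$. The factor $a$ then fixes $\mu$.

### 3.3. Monotonicity and global inversion

This step uses the completed square and the properness argument of Bai et al. (2026). For $J\le1$ one has $R\ge3J^{1-p/3}\ge J^{-1}$, so $RJ\ge1$ at every state. For $W_*$ it follows that $\Phi''/\Phi'\ge R^\beta\ge J^{-\beta}$.

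Put $g=\mathrm D\widehat R(X)[Z]$. Since $\widehat\sigma=J^{-1}\Phi'\,\mathrm D\widehat R$, inequality (6) yields

$$\frac{J}{\Phi'}\langle\mathrm D\widehat\sigma.Z,Z\rangle=\mathrm D^2\widehat R[Z,Z]+\frac{\Phi''}{\Phi'}g^2-g\operatorname{tr}Z\ \ge\ \mathrm D^2\widehat R[Z,Z]-\frac{J^\beta}{4}(\operatorname{tr}Z)^2>0 .$$

So TSTS-M⁺⁺ holds, and $\widehat\sigma$ is an injective local diffeomorphism.

Convexity gives $|\widehat\sigma|\ge\Phi'(R)(R-R_0)/(J|X|)$. This tends to infinity with $|X|$, because $J|X|\le CR^2$ and $\Phi'(R)\ge ae^R$. The image of $\widehat\sigma$ is therefore open and closed, and equals $\operatorname{Sym}(3)$. ∎

## 4. Proof of Theorem 2: quasiconvexity at the boundary

### 4.1. A planar free-boundary inequality

Points of the plane are written $\zeta=(s,z)$. Subscripts $s$ and $z$ on functions denote derivatives.

**Lemma.** *There is an absolute constant $p_0\ge6$ such that the following holds for $p\ge p_0$. Let $T:\mathbb R\to\mathbb R$ be bounded, lower semicontinuous and zero for large $|s|$, and put $D=\{z<T(s)\}$. Let $u,v\in W^{1,p}(D)$ be continuous and vanish outside a bounded set. Assume that*

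$$z+v<0\ \text{ in }D,\qquad z+v(s,z)\to0\ \text{ as }z\uparrow T(s),\ \text{ for every }s .$$

*Set*

$$A^2=(1+u_s)^2+\tfrac14(u_z^2+v_s^2),\qquad e=\tfrac{p-1}{p}A^p+\tfrac1p|1+v_z|^p .$$

*Then, with $\kappa_p>0$ depending only on $p$,*

$$\Delta:=\int_D(e-1)+\int_{\mathbb R}T\,ds\ \ge\ \kappa_p\int_D e\,\min\big(1,|\nabla u|^2+|\nabla v|^2\big). \tag{7}$$

The function $z+v$ vanishes on the free boundary, as in the problem of Alt and Caffarelli (1981). The function $u$ is unconstrained there, and it can lower the energy when the boundary is uneven. The proof replaces the boundary by a nearly flat graph beneath it and shows that this gain is small.

*Proof.* The letters $c,C$ denote positive absolute constants. Put

$$\gamma=p^{-3/5},\qquad\Lambda=p^{1/2},$$

and take $p$ so large that $4/p\le\gamma\le1/20$ and $2\Lambda\gamma\le1$. Define

$$\omega(t)=\frac{|1+t|^p-1}{p}-t,\qquad E=\frac{A^p-1}{p}-u_s=\omega(A-1)+(A-1-u_s).$$

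Both terms on the right are nonnegative, and

$$e-1=(p-1)(u_s+E)+\omega(v_z)+v_z . \tag{8}$$

The function $\omega$ is convex, with $\omega(0)=\omega'(0)=0$ and $\omega''\ge cp$ on $|t|\le1/p$. This and Taylor's formula give

$$\omega(t)\ge c\min(pt^2,|t|)\quad(t\in\mathbb R),\qquad\omega(t)\ge cp\,t^{5/2}\quad(t\ge0). \tag{9}$$

From $(A^p-1)/p\ge(A^4-1)/4$ one obtains

$$E\ge\tfrac12u_s^2+\tfrac18(u_z^2+v_s^2)+\tfrac14(A^2-1)^2,\qquad\text{hence}\qquad|v_s|^{5/2}\le CE. \tag{10}$$

**Step 1: a flat graph below the boundary.** Extend $v$ by $v=-z$ outside $D$. The extension is upper semicontinuous and bounded above. Let

$$w(\zeta)=\max_{\zeta'\in\mathbb R^2}\big[v(\zeta')-\gamma|\zeta-\zeta'|\big].$$

Then $w\ge v$ and $w$ is $\gamma$-Lipschitz. Consequently

$$D_0:=\{z+w<0\}=\{z<\eta(s)\}\subset D$$

for a function $\eta$ with $|\eta'|\le2\gamma$. Both $\eta$ and $w|_{D_0}$ have bounded support. Since $\eta(s)=-w(s,\eta(s))$, one has $\int\eta\,ds=-\int_{D_0}w_z$. With (8),

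$$\Delta=\int_{D\setminus D_0}e+(p-1)\int_{D_0}u_s+\int_{D_0}\big[(p-1)E+\omega(v_z)+v_z-w_z\big]. \tag{11}$$

Let $N=\{\zeta\in D_0:w>v\}$. On $D_0\setminus N$ one has $\nabla w=\nabla v$ a.e. Introduce the finite quantity

$$S=(p-1)\int_{D_0}E+\int_{D_0\setminus N}\omega(v_z)+\int_N\Big(\gamma+\frac1p|1+v_z|^p\Big).$$

On $D_0\setminus N$ one has $|v_z|\le\gamma$, so (9) gives $v_z^2\le C\gamma\,\omega(v_z)$ there. Combining this with (10) and $|\nabla w|\le\gamma$ yields

$$\int_{D_0}|\nabla w|^2\le C\gamma S. \tag{12}$$

Put $h=|v_s|+(v_z)_+$ in $D_0$, and $h=0$ elsewhere. By (9) and (10),

$$\int h^{5/2}\le CS/p. \tag{13}$$

**Step 2: the last integral in (11).** Let $\zeta\in N$ be a point where $w$ is differentiable. Let $\zeta_*\neq\zeta$ attain the maximum defining $w(\zeta)$, and write $\zeta_*-\zeta=\rho n$ with $n=(n_1,n_2)$ a unit vector. Then

$$\nabla w(\zeta)=\gamma n,\qquad w(\zeta_*)=v(\zeta_*).$$

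Since $z+v\le0$ everywhere, the second equality implies $\zeta_*\in\overline{D_0}$.

By Morrey's embedding, $v|_{D_0}$ extends continuously to $\overline{D_0}$. This extension takes the value $v(\zeta_*)$ at $\zeta_*$. Indeed, if $\zeta_*=(s_*,z_*)\in\partial D_0$, then $z_*+v(\zeta_*)=0$. Thus $z_*=T(s_*)$, and the assumed vertical limit applies.

Let $N'$ be the set of these points $\zeta$ with $n_2>-\frac12$. I claim that

$$|N'|\le C\gamma^{-5/2}S/p. \tag{14}$$

Take $\zeta\in N'$. By reflection, assume $n_1\ge0$. For $\alpha\in[10^\circ,20^\circ]$ put $d=(\cos\alpha,\sin\alpha)$. Since $\tan10^\circ>2\gamma$, the points $\zeta_*-rd$ with $r>0$ lie in $D_0$. Moreover $d\cdot n\ge\cos80^\circ>0.17$, so $|n-d/6|\le0.99$. Maximality of $\zeta_*$ then gives

$$v(\zeta_*)-v\big(\zeta_*-\tfrac\rho6d\big)\ge\frac{\gamma\rho}{100}.$$

Because $d$ points upward, $d\cdot\nabla v\le h$. Hence, for a.e. $\alpha$,

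$$\int_0^{\rho/6}h(\zeta_*-rd)\,dr\ge\frac{\gamma\rho}{100}.$$

Integrate in $\alpha$ and apply Hölder's inequality:

$$c\gamma\rho\le\int_{B_{\rho/6}(\zeta_*)}\frac{h(\zeta')}{|\zeta'-\zeta_*|}\,d\zeta'\le C\rho^{1/5}\Big(\int_{B_{2\rho}(\zeta)}h^{5/2}\Big)^{2/5}.$$

So the Hardy–Littlewood maximal function of $h^{5/2}$ is at least $c\gamma^{5/2}$ on $N'$. Its weak $(1,1)$ bound and (13) prove (14).

On $N$,

$$\omega(v_z)+v_z-w_z=\frac1p|1+v_z|^p-\frac1p-\gamma n_2 .$$

The last two terms sum to at least $\gamma/4$ a.e. on $N\setminus N'$, and to at least $-2\gamma$ on $N'$. Since $\gamma^{-3/2}/p=p^{-1/10}$,

$$\int_{D_0}\big[(p-1)E+\omega(v_z)+v_z-w_z\big]\ge\frac S4-3\gamma|N'|\ge\Big(\frac14-Cp^{-1/10}\Big)S. \tag{15}$$

**Step 3: the term $\int u_s$.** Compress $w$ vertically by setting

$$b(s,z)=w\big(s,\ \eta(s)+\Lambda(z-\eta(s))\big)\qquad\text{in }D_0 .$$

The substitution maps $D_0$ onto itself with Jacobian $\Lambda$. At corresponding points, $b_z=\Lambda w_z$ and $|b_s|\le2|\nabla w|$. By (12),

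$$|b_z|\le\Lambda\gamma,\qquad\int_{D_0}b_z^2\le C\Lambda\gamma S,\qquad\int_{D_0}b_s^2\le\frac{C\gamma S}{\Lambda}.$$

The Lipschitz function $z+b$ vanishes on $\partial D_0$. The Jacobian of $(u,z+b)$ therefore has integral zero, that is,

$$\int_{D_0}u_s=\int_{D_0}(u_zb_s-u_sb_z).$$

By (10), $\int_{D_0}u_z^2\le CS/p$. Hence

$$p\int_{D_0}|u_zb_s|\le C(p\gamma/\Lambda)^{1/2}S=Cp^{-1/20}S .$$

Let $k=|A-1|$ where this is at most $1/p$, and $k=0$ elsewhere. Since $|u_s|\le|A-1|+(A-1-u_s)$, (9) gives $|u_s|\le k+CE$ and $k^2\le CE/p$. Thus $\int_{D_0} k^2\le CS/p^2$, and

$$p\int_{D_0}|u_sb_z|\le C(\Lambda\gamma)^{1/2}S+C\Lambda\gamma S\le Cp^{-1/20}S .$$

**Step 4: conclusion.** Inserting these bounds and (15) in (11) gives

$$\Delta\ge\int_{D\setminus D_0}e+\Big(\frac14-Cp^{-1/20}\Big)S.$$

Choose $p_0$ so that the bracket is at least $1/8$. By (10), $e\le C_p(1+E+|1+v_z|^p)$. Together with (9) and (10), this shows that the integrand of $S$ dominates $e\min(1,|\nabla u|^2+|\nabla v|^2)$ on $D_0$, up to a constant depending on $p$. This proves (7). ∎

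### 4.2. Normalization and a partial inverse

By (3), it suffices to treat $R_c$ with $\mathrm DR_c(F_0)e_3=0$. We may assume that $R_c(\mathrm Dy)$ is integrable on bounded sets.

The Cauchy stress of $R_c$ is $(\operatorname{tr}V^{-p}+c)\mathbb 1-pV^{-p}$. The deformed normal is therefore an eigenvector of $V$, and so $e_3$ is an eigenvector of $F_0^TF_0$. After rotations that preserve $H$, $F_0$ is diagonal. Since $R_c(\lambda F)=\lambda^{3-p}R_{c\lambda^p}(F)$, we may also rescale to obtain

$$G_0:=F_0^{-1}=\operatorname{diag}(g_1,g_2,1),\qquad g_1^p+g_2^p+c=p-1 . \tag{16}$$

The last equation is the traction-free condition. It implies $g_i^2\le p^{2/p}\le2$.

By invariance of domain, $y$ is a local homeomorphism in $H$. For $y'\in\mathbb R^2$, the vertical line $z\mapsto(y',z)$ has the lift $G_0(y',z)$ for very negative $z$. Continue this lift through $y$ to its maximal interval $(-\infty,T(y'))$, and call it $\xi(y',z)$. The following properties hold.

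- The function $T$ is bounded and vanishes for large $|y'|$.
- A lift over a compact interval persists under small changes of $y'$. Hence $D=\{z<T(y')\}$ is open and $\xi:D\to H$ is continuous.
- One has $y\circ\xi=\mathrm{id}$, so $\xi$ is injective. Outside a bounded set, $\xi$ is the linear map $G_0$.
- One has $\xi_3(y',z)\to0$ as $z\uparrow T(y')$. Indeed, the lift stays bounded, and an accumulation point in $H$ would allow it to be continued by a local inverse.

The inverse of a $W^{1,q}$ homeomorphism with $q>3$ and a.e. positive Jacobian is locally $W^{1,1}$. The usual formulas for its derivative and for changes of variables hold (Fonseca and Gangbo, 1995). Thus $G:=\mathrm D\xi=(\mathrm Dy)^{-1}\circ\xi$.

For large $L$ let

$$Z=\{|y_1|,|y_2|<L,\ z>-L\},\qquad Z_0=Z\cap\{z<0\},\qquad Q=G_0Z_0 .$$

Then $y^{-1}(Z)=Q$. Since $\|G_0\|_p^p+c=p$,

$$\int_H\big[R_c(\mathrm Dy)-R_c(F_0)\big]=\int_{Q\setminus\xi(D)}R_c(\mathrm Dy)+\Big[\int_{D\cap Z}\big(\|G\|_p^p+c\big)-p|Z_0|\Big]. \tag{17}$$

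In particular, $G\in L^p(D\cap Z)$.

### 4.3. Slicing

Average the two inequalities in (5) and use convexity of $t\mapsto t^{p/2}$:

$$\|G\|_p^p\ge\sum_{i=1}^2\Big(G_{ii}^2+\tfrac12\big(G_{i3}^2+G_{3i}^2+G_{12}^2+G_{21}^2\big)\Big)^{p/2}+|G_{33}|^p . \tag{18}$$

For $i=1,2$, consider the planes parallel to $e_i$ and $e_3$. On each of them put

$$s=g_iy_i,\qquad u=\xi_i-s,\qquad v=\xi_3-z .$$

The lemma applies on a.e. such plane. Denote its quantities $A$, $e$ and $|\nabla u|^2+|\nabla v|^2$ by $A_i$, $e^{(i)}$ and $d_i^2$. They are functions of $G$, since

$$G_{ii}=g_i(1+u_s),\qquad G_{3i}=g_iv_s,\qquad G_{i3}=u_z,\qquad G_{33}=1+v_z .$$

Because $g_i^2\le2$, one has $G_{ii}^2+\frac12(G_{i3}^2+G_{3i}^2)\ge g_i^2A_i^2$. Equations (16) and (18) therefore give

$$\|G\|_p^p+c=\frac{p}{p-1}\Big[g_1^pe^{(1)}+g_2^pe^{(2)}+c\,G_{33}+c\,\omega(G_{33}-1)\Big]+r(G), \tag{19}$$

with a continuous remainder $r\ge0$. By (18), $r>0$ unless $G_{12}=G_{21}=0$. Near $G_0$, it is at least a positive multiple of $G_{12}^2+G_{21}^2$.

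Integration along vertical lines gives $\int_{D\cap Z}G_{33}=|Z_0|$. The lemma and Fubini's theorem give

$$\int_{D\cap Z}e^{(i)}\ge|Z_0|+\kappa_p\int_De^{(i)}\min(1,d_i^2).$$

By (16) and (19), the bracket in (17) is thus at least $\int_Dm(G)$, where

$$m(G)=\kappa_p\sum_{i=1}^2g_i^pe^{(i)}\min(1,d_i^2)+c\,\omega(G_{33}-1)+r(G).$$

Suppose $m(G)=0$. Then $G_{33}=1$, so $e^{(i)}>0$ and $d_i=0$. Also $r=0$, so $G=G_0$. Near $G_0$, the function $m$ dominates a multiple of $|G-G_0|^2$. At infinity it dominates a multiple of $|G|^p$, by (19). Consequently

$$m(G)\ge\kappa\big(|G-G_0|^2+|G-G_0|^p\big)$$

for some $\kappa>0$. Changing variables back, $\int_Dm(G)\ge\kappa\int_{\xi(D)}M(\mathrm Dy)$.

Finally, $M\le CR_c$, so the first term in (17) controls the integral of $M(\mathrm Dy)$ over $Q\setminus\xi(D)$. After decreasing $\kappa$,

$$\int_H\big[R_c(\mathrm Dy)-R_c(F_0)\big]\ge\kappa\int_HM(\mathrm Dy). \tag{20}$$

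With (3), this proves Theorem 2. ∎

## 5. Proof of Theorem 3: equilibria of arbitrary bodies

Choose coordinates in which $x_0=0$, $y_0(0)=0$ and the outer normal at $0$ is $e_3$. Put $F_0=\mathrm Dy_0(0)$. Then $(F_0,P)$ is a surface state.

Let $\theta(x)$ and $c(x)$ be the constants of (3) at $\mathrm Dy_0(x)$. Let $\mathcal E_x(F)$ be $R_{c(x)}(F)$ minus its first-order Taylor polynomial at $\mathrm Dy_0(x)$. The equilibrium equations give $\int\langle\mathrm DW_P(\mathrm Dy_0),\mathrm D\varphi\rangle=\int f\cdot\varphi$. By (3), the energy difference in the theorem is therefore at least

$$\int_\Omega\theta(x)\,\mathcal E_x(\mathrm Dy)\,dx,$$

which we may assume to be finite.

**Flattening.** Fix a small $\varepsilon>0$. There are $C^2$ diffeomorphisms $\Psi,\Xi$ of $\mathbb R^3$, with bounded second derivatives, such that:

- $\mathrm D\Psi$ and $\mathrm D\Xi$ are everywhere within $\varepsilon$ of $\mathbb 1$;
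- near $0$, $\Psi$ maps $\Omega$ onto $H$ and $\Xi\circ y_0=F_0\Psi$.

To obtain them, take local diffeomorphisms with derivative $\mathbb 1$ at $0$ and cut them off to the identity.

For small $\delta$, the map $\tilde y=\Xi\circ y\circ\Psi^{-1}$ extends by $F_0x$ to an admissible deformation of $H$. Its gradient at $\Psi(x)$ is

$$\tilde F=\mathrm D\Xi(y)\,\mathrm Dy\,(\mathrm D\Psi)^{-1}.$$

Since $\mathrm DR_{c(0)}(F_0)e_3=0$, the linear part of $\mathcal E_0$ integrates to zero. Thus (20) gives

$$\int\mathcal E_0(\tilde F)\det\mathrm D\Psi\ge\kappa_1\int M(\tilde F). \tag{21}$$

Here and below, integrals are over $\Omega\cap B_\delta$, and $\kappa_1$ and $C$ do not depend on $\varepsilon$ or $\delta$.

**Pointwise comparison.** Put $\tau=|\mathrm D\Xi(y)-\mathrm D\Xi(y_0)|$ and $g(t)=\min(t^2,t)$. For $\delta$ small in terms of $\varepsilon$,

$$\big|\theta(x)\mathcal E_x(\mathrm Dy)-\theta(0)\mathcal E_0(\tilde F)\det\mathrm D\Psi\big|\le C\varepsilon M(\tilde F)+\frac C\varepsilon\tau^2,\qquad g(|\mathrm D\varphi|)\le CM(\tilde F)+C\tau^2 . \tag{22}$$

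To check this, suppose first that $\mathrm Dy$ lies in a fixed small neighbourhood of $F_0$. Then

$$|(\tilde F-F_0)-\mathrm D\varphi|\le C\varepsilon|\mathrm D\varphi|+C\tau,$$

and $M(\tilde F)$ is comparable to $|\tilde F-F_0|^2$. Both bounds follow from Taylor's formula.

Outside that neighbourhood, $M(\tilde F)$ is comparable to $R_{c(0)}(\mathrm Dy)$. The singular values of $\tilde F$ and $\mathrm Dy$ agree up to factors $1+O(\varepsilon)$, so $R_c$ changes by a relative amount $O(\varepsilon)$. The affine terms are controlled by (4). This proves (22).

**Absorbing the error.** One has

$$\tau^2\le C_\varepsilon\min(|\varphi|^2,1)\le C_\varepsilon\delta\,g(|\varphi|/\delta).$$

The function $g$ is comparable to a convex doubling function, and $\varphi$ vanishes outside $B_\delta$. Integration along vertical segments and Jensen's inequality give $\int g(|\varphi|/\delta)\le C\int g(|\mathrm D\varphi|)$. With the second bound in (22), it follows for small $\delta$ that

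$$\int\tau^2\le C_\varepsilon\delta\int M(\tilde F).$$

Choose first $\varepsilon$ and then $\delta$ small. By (21) and (22), the energy difference is at least $\frac12\theta(0)\kappa_1\int M(\tilde F)$. This dominates a positive multiple of $\int g(|\mathrm D\varphi|)$. ∎

## 6. Proof of Theorem 4: surface instability of $W_k$

Let $F=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)=\operatorname{diag}(t^{-1},t,1)$. Then $J=1$ and $\mathrm DW(F)e_3=\Phi'\,(2+\psi'(1))e_3=0$.

For $\varphi(x)=v(Fx)$ and $L=\nabla v$, the second-variation density is

$$\Phi'\Big[2\sum_j\lambda_j^2|\partial_jv|^2+(\psi''(1)-2)(\operatorname{tr}L)^2+2\operatorname{tr}(L^2)\Big]+4\Phi''\Big[\sum_j(\lambda_j^2-1)\partial_jv_j\Big]^2 .$$

A slightly oblique wave cancels the stiffening term. Oblique wrinkles in other settings are studied by Carfagna et al. (2017). With $f=f(y_3)$, take

$$v=\big(f'\cos\vartheta,\ t^{-1/2}f'\cos\vartheta,\ f\sin\vartheta\big),\qquad\vartheta=y_1+t^{-3/2}y_2 .$$

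The second bracket vanishes, since $(t^{-2}-1)+(t^2-1)t^{-2}=0$.

Average the first bracket in $\vartheta$ and integrate over $y_3<0$. As $t\to\infty$, the result tends to

$$\int_{-\infty}^0\big(f''^2+3f'^2+2ff''\big)=\int_{-\infty}^0\big(f''^2+f'^2\big)+2f(0)f'(0).$$

For $f=e^{y_3}-2e^{\epsilon y_3}$, this tends to $-1$ as $\epsilon\downarrow0$. Fix $\epsilon$ small and then $t$ large. Multiplying $v$ by a slowly varying cutoff gives a test field in $C_c^\infty(\overline H;\mathbb R^3)$ with negative second variation.

For $W_k$ one has $\psi=3J^{-1}+J$, so $\psi'(1)=-2$. ∎

## 7. Constitutive scope and modelling limitations

Surface stability in this family does not come from the exponential. Theorems 2 and 3 hold for the power law $W=R$, while Theorem 4 shows that no outer function can stabilize the core of $W_k$. The exponential in $W_*$ serves only to obtain the stress properties in Theorem 1.

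The mechanism is the relation (16), which forces

$$\lambda_3\le(p-1)^{1/p}\min(\lambda_1,\lambda_2)$$

at every surface state. Under strong lateral compression the material contracts normal to the surface, whatever its Poisson ratio at small strain. It is therefore an ideal material and not a model of rubber, which does crease.

The proof gives a very large $p_0$, and I do not know the smallest admissible exponent. The loads covered are constant nonnegative pressures; suction and nonzero dead tractions are not treated. Competitors with interior branch points are excluded. Theorem 3 concerns perturbations of small support, so it leaves structural buckling possible, and it does not assert that global minimizers are smooth.

## 8. Conclusions

Polyconvexity, TSTS-M⁺⁺ and stress bijectivity do not make a free surface stable, as $W_k$ shows. They are nevertheless compatible with nonlinear surface stability at all strains and pressures. For $p\ge p_0$, the explicit energy $W_*$ has all these properties, with any prescribed shear modulus and any Poisson ratio in $[0,\frac12)$. Wrinkling and creasing are thus not forced by frame indifference and resistance to compression, and quasiconvexity at the boundary can consistently be added to the requirements in Truesdell's Hauptproblem.
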